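\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Magic conditions at all trap intensities for microwave transitions of optically trapped alkali-metal atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive conditions under which a microwave transition of an optically trapped alkali-metal atom has the same frequency at every trap intensity, instead of a stationary frequency at one ``magic'' intensity. The trap polarization is modulated so that the vector light shift contains two equal tones, one on each side of the hyperfine resonance. Their ac Zeeman shifts cancel each other. A microwave field that interferes with one tone then leaves a shift linear in the intensity, which removes the differential light shift. The magic conditions for the magnetic field and the laser frequency can still be applied, the trap depth is a free parameter, and no additional photons are scattered. At the working depth the transition is also first-order insensitive to the microwave amplitude, the microwave phase, and the modulation depth. For cesium, with ideal settings and a paraxial beam, the frequency varies by 0.3 mHz between zero and twice the working intensity, compared with 36 Hz in the known triply magic trap of the same depth. Including finite focusing and calibration errors, we estimate a motion-limited Ramsey time of about 100 s at 2 $\mu$K, ten times the temperature previously required.
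\end{abstract}

\maketitle

The ground hyperfine states of optically trapped alkali-metal atoms are widely used as qubits and quantum memories \cite{Saffman2026}. The light of an optical dipole trap (ODT) shifts the two states by slightly different amounts, and far from resonance no choice of wavelength removes this differential light shift (DLS) \cite{Rosenbusch2009}. Thermal motion, power noise, and unequal depths within a trap array therefore all cause dephasing \cite{Kuhr2005}. Ramsey times in ordinary tweezers are tens of milliseconds \cite{Saffman2026}. Dynamical decoupling has extended the coherence time $T_2$ to 12.6 s in red-detuned tweezers \cite{Manetsch2025} and to about 20 s in a blue-detuned trap \cite{Tian2024}, but it also removes the sensitivity to the transition frequency itself.

Two kinds of methods suppress the dephasing at its origin. In the first, an auxiliary laser near a one- or two-photon resonance adds an opposite shift \cite{Kaplan2002,Radnaev2010,Schlosser2019}. This works at all intensities, but it scatters photons, and the transition depends on the auxiliary power at first order. The second kind uses ``magic'' conditions, most of which rely on the cross term between the vector light shift and a static magnetic field \cite{Lundblad2010,Derevianko2010a,Derevianko2010b,Chicireanu2011,Yang2016,Parks2026}. Carr and Saffman showed that the hyperpolarizability confines such conditions to a single intensity \cite{Carr2016}. They obtained doubly magic points with a Raman sideband, and suggested that the intensity and field derivatives cannot both vanish independently of the intensity. Li \emph{et al.} used a two-photon resonance to reach ``triply magic'' conditions for the intensity, laser frequency, and magnetic field \cite{Li2019}. To our knowledge, no stronger protection has been reported since (see the review \cite{Saffman2026}). In both schemes the transition frequency is a parabola in the intensity. In the cesium trap demonstrated in Ref.~\cite{Li2019}, the atomic structure also fixes the depth at 22.5 $\mu$K. The predicted $T_2=100$ s then requires a temperature below 0.2 $\mu$K, and two-photon scattering limits the state lifetime to a quoted 91 s.

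Here we propose a scheme that removes the parabola. The terms linear and quadratic in the intensity vanish separately, and the magic conditions for the magnetic field and laser frequency are retained. The compensation acts entirely within the ground state, so it adds no photon scattering and can be centered on any trap depth. The scheme builds on three known effects: the shift caused by off-resonant Raman beat notes \cite{Carr2016,Lee2016}, the static cross term mentioned above, and magic dressing by microwave or rf fields \cite{Sarkany2014,Kazakov2015}. The new step is to let a real and a light-induced field interfere \emph{at a microwave frequency}, while a second light-induced tone cancels the quadratic shift.

The idea can be stated in one line. The vector light shift acts as a magnetic field proportional to the local trap depth $U$ \cite{LeKien2013}. Suppose that it oscillates with equal amplitudes $vU$ at two frequencies, one below and one above the hyperfine resonance. The two tones shift the transition by equal and opposite amounts. If a real field of amplitude $-b$ is added to the upper tone, the net shift is proportional to
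\begin{equation}\label{idea}
(vU)^2-(vU-b)^2=2vbU-b^2 .
\end{equation}
This is linear in $U$, so it can cancel the DLS everywhere in the trap. It is also stationary in $b$ at the depth $U=b/v$.

To produce the tones, we take an ODT beam that propagates along the bias field $B\hat z$ with polarization $(\hat x+e^{i\Phi}\hat y)/\sqrt2$, where $\Phi=2\pi\delta t+\mu\sin 2\pi\nu_c t$. Thus one linear component is shifted in frequency by $\delta$ and phase modulated at a frequency $\nu_c$ close to the hyperfine splitting $\nu_\text{hpf}$. The intensity is constant, and the helicity is $\sin\Phi$. A phase-locked microwave field at $\nu_c+\delta$, with amplitude $B_\text{mw}$, is polarized along $z$. With energies in frequency units, the state-dependent Hamiltonian is
\begin{equation}\label{H}
H=(\nu_\text{hpf}-\eta U)\frac{\mathbf I\cdot\mathbf S}{I+1/2}+[\gamma B+x(t)]S_z+\gamma_I BF_z ,
\end{equation}
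where
\begin{equation}\label{x}
x(t)=\kappa U\sin\Phi-b\sin 2\pi f_1t=\sum_n X_n\sin 2\pi f_nt .
\end{equation}
Here $-\eta U$ is the ordinary DLS, $\kappa$ is the ratio of the vector to the scalar polarizability, $\gamma=(g_S-g_I)\mu_B/h$, $\gamma_I=g_I\mu_B/h$, and $b=\gamma B_\text{mw}$. The tones have frequencies $f_n=\delta+n\nu_c$ and amplitudes $X_n=\kappa UJ_n(\mu)$, except that $X_1=\kappa UJ_1-b$. Since $J_{-1}=-J_1$, the two optical tones at $\nu_c\pm\delta$ are automatically equal in size.

Equation (\ref{H}) conserves $m_F$ and splits into $2\times2$ blocks. Let $\nu_l$ be the Breit-Rabi splitting of the block $m_F=l$, and let $c_l=\partial\nu_l/\partial(\gamma B)$ and $s_l^2=1-c_l^2$. We write $(m,m')$ for the transition from $|I-\frac12,m\rangle$ to $|I+\frac12,m'\rangle$. To second order in $x$, its shift is
\begin{equation}\label{shift}
\Delta\nu=-\eta U+\sum_nW_nX_n^2,\quad
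W_n=\sum_{l=m,m'}\frac{s_l^2\nu_l}{8(\nu_l^2-f_n^2)} .
\end{equation}
The derivation is given in the Supplemental Material (SM). The tone $f_1$ lies above resonance, so $W_1<0$. With $Q=\sum_nJ_n^2W_n$, Eq.~(\ref{shift}) becomes
\begin{equation}\label{poly}
\Delta\nu=(2|W_1|\kappa J_1b-\eta)U+\kappa^2QU^2-|W_1|b^2 .
\end{equation}
The dependence on $U$ disappears when
\begin{equation}\label{magic}
Q=0,\qquad b=\frac{\eta}{2|W_1|\kappa J_1}.
\end{equation}

These conditions can be met for any microwave transition, provided that $\delta$ exceeds $Z=|\nu_m-\nu_{m'}|/2$. Lowering $\nu_c$ until $\nu_c+\delta$ meets a resonance drives $Q$ to $-\infty$. Raising it until $\nu_c-\delta$ meets one drives $Q$ to $+\infty$. Hence $Q$ has a zero in between, and the second condition then fixes $b$. We define the working depth $U_0=b/(\kappa J_1)$, at which the microwave cancels the upper tone. The shift is then
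\begin{equation}\label{flat}
\Delta\nu=-D,\qquad D=\eta U_0/2,
\end{equation}
for every $U$, including $U=0$. An atom therefore keeps its frequency when it is moved between traps or when the trap light is switched off.

We choose $\mu=1.84$, the maximum of $J_1$, where $J_1=0.582$. For the transitions $(-m,m)$ and $Z\ll\delta\ll\nu_\text{hpf}$, the solution is
\begin{equation}\label{design}
\delta=\frac{s^2\kappa^2J_1^2}{4\eta}U_0,\qquad
\varepsilon\equiv\nu_c-\bar\nu=-0.59\frac{\delta^2}{\nu_\text{hpf}},
\end{equation}
where $\bar\nu=(\nu_m+\nu_{-m})/2$ and $s^2=1-m^2/(I+\frac12)^2$. The working depth is thus selected by a radio frequency.

The higher orders are controlled by the ratio $D/\delta=2\eta^2/(s\kappa J_1)^2$. It is independent of the depth and is about $10^{-5}$ or less for the cesium traps below. We calculate the fourth order in the SM. With $y=U/U_0$, and after a small readjustment of $b$ and $\nu_c$, the remaining dependence for (0,0) is
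\begin{equation}\label{cubic}
\Delta\nu=\text{const}+\frac{2D^2}{\delta}(y-1)^3 .
\end{equation}
This replaces the term $D(y-1)^2$ of a magic-intensity trap. The admixture of the other hyperfine level is also of order $D/\delta$. The transition therefore follows $\nu_\text{hpf}$ with essentially unit slope, in contrast to dynamical decoupling.

The scheme introduces new control parameters, so their errors must be examined. Let $\beta$ be the relative error of $b$, $\phi$ the phase error between the microwave and the upper tone, $r$ the relative power imbalance of the two polarizations, and $\Delta\mu$ the error of the modulation depth. Then
\begin{multline}\label{errors}
\Delta\nu+D=2D\beta(y-1)-D\beta^2\\
-Dy\,(\phi^2+r^2+0.70\,\Delta\mu^2).
\end{multline}
All four errors enter only at second order at the working depth. Away from it, the residual slope is set by $\beta$. The quantity that must be uniform is now a microwave amplitude, which varies on a centimeter scale, and no longer the light intensity at each atom.

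The other two magic conditions of Ref.~\cite{Li2019} carry over. The light is unpolarized on average and creates no static fictitious field. For (0,0), the frequency is an even function of $B$ at every intensity, so the magic field remains $B_0=0$. For cesium $(-1,1)$, the magic field remains $B_0\simeq1.39$ G, and it moves by at most 0.2\% as $U$ goes from $U_0$ to 0 or $2U_0$ in the traps below. For the laser frequency $\nu_L$, Eqs.~(\ref{poly}) and (\ref{magic}) give
\begin{equation}\label{laser}
\frac{\partial\Delta\nu}{\partial\nu_L}=\eta U\,\frac{\partial\ln(\kappa/\eta)}{\partial\nu_L}.
\end{equation}
The ratio $\kappa/\eta$ tends to zero both in the static limit and toward the D$_1$ line, so it has a maximum in between. At that wavelength, about 970 nm for cesium, Eq.~(\ref{laser}) vanishes at all intensities. At other wavelengths the slope is only millihertz per gigahertz, because no narrow resonance is involved.

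\begin{table*}
\caption{\label{tab1} Calculated magic conditions for cesium. GS denotes the pair of ground states, and $B=1.39$ G for $(-1,1)$. $\Lambda$ is the largest deviation of the transition frequency from its value at $U_0$ over $0\le U\le2U_0$, for ideal settings and a paraxial beam. The laser-frequency slope is evaluated at $U_0$, and $\Gamma_\text{S}$ is the rate of spin-dependent photon scattering there. The polarizabilities come from the two-line model in the SM. The last row follows from Table I of Ref.~\cite{Li2019} and gives the two-photon scattering rate listed there.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
GS & $\lambda$ & $U_0$ & $\delta$ & $B_\text{mw}$ & $D$ & $\Lambda$ & $|\partial\Delta\nu/\partial\nu_L|$ & $\Gamma_\text{S}$\\
 & (nm) & ($\mu$K) & (MHz) & (mG) & (Hz) & (Hz) & (mHz/GHz) & (s$^{-1}$)\\
\hline
(0,0) & 1079 & 22.5 & 7.0 & 16 & 34 & $3\times10^{-4}$ & 0.2 & $1.6\times10^{-3}$\\
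$(-1,1)$ & 1079 & 22.5 & 6.6 & 16 & 34 & $3\times10^{-4}$ & 0.2 & $1.6\times10^{-3}$\\
$(-1,1)$ & 970 & 22.5 & 15 & 33 & 66 & $5\times10^{-4}$ & $\simeq0$ & $1.8\times10^{-2}$\\
$(-1,1)$ & 1550 & 200 & 15 & 48 & 146 & $3\times10^{-3}$ & 1.4 & $3.1\times10^{-4}$\\
(0,0) & 1550 & 1000 & 79 & 242 & 729 & $1\times10^{-2}$ & 7 & $1.5\times10^{-3}$\\
$(-1,1)$ & 1550 & 1000 & 74 & 242 & 729 & $1\times10^{-1}$ & 7 & $1.5\times10^{-3}$\\
\hline
(0,0), Ref.~\cite{Li2019} & 1079 & 22.5 & -- & -- & 36 & 36 & 0 & $1.1\times10^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab1} illustrates the scheme for cesium. At the wavelength and depth of Ref.~\cite{Li2019}, the variation over $0\le U\le2U_0$ falls by a factor of $10^5$ for ideal settings. With a calibration error $\beta=2\times10^{-4}$, the response to a 10\% change of depth is still 250 times smaller than that of the parabola.

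The free choice of wavelength gives a second gain. At 1550 nm, a 200-$\mu$K trap has a scattering-limited lifetime of $3\times10^3$ s, and a 1-mK trap has one of 650 s. For comparison, the 232-$\mu$K polychromatic trap of Ref.~\cite{Li2019} scatters at a listed rate of 0.37 s$^{-1}$, and the red traps with low scattering given there are at most 20 $\mu$K deep. Compensating our 200-$\mu$K trap with an auxiliary beam at the D$_1$ line \cite{Kaplan2002} would add about 0.9 s$^{-1}$. The laser frequency of this trap may also drift by 1 GHz before the transition moves by 1.5 mHz, compared with about 10 MHz in Ref.~\cite{Li2019}.

As an outlook, we consider what limits the coherence time. A beam with wave number $k$ and waist $w_0$ has a longitudinal field, which contributes to the DLS but not to the compensating tones. It leaves a fraction $(kw_0)^{-2}$ of the radial DLS uncancelled. We include this effect for the 200-$\mu$K trap with $w_0=7$ $\mu$m and an atom at 2 $\mu$K. The motion-limited Ramsey time is 113 s for $\beta=0$ and 95 s for $\beta=2\times10^{-4}$ (see the SM). A 2.5-$\mu$m waist gives 15 s. At the same temperature, the estimate of Ref.~\cite{Li2019} scales to 1 s for its own trap, and to 20 s for a parabolic magic trap with our depth and wavelength. The advantage grows in proportion to the temperature.

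Reaching 100 s also requires technical stability. To keep each frequency excursion below 1.5 mHz, $B$ must be held within 2 mG, as in Ref.~\cite{Li2019}. The fluctuations of $\beta$, $\phi$, $r$, and $\Delta\mu$ must stay below $3\times10^{-3}$, and those of the power below 2.5\% if $\beta=2\times10^{-4}$. Distortions of the modulation waveform are not protected. In particular, residual amplitude modulation enters at first order, and its drift must stay below $10^{-5}$. Noise of the tones at the offset $\delta$ drives spin flips, and it becomes comparable to photon scattering at $-140$ dBc/Hz.

In conclusion, a polarization-modulated ODT and one phase-locked microwave field make a hyperfine transition independent of the trap intensity, up to a relative correction of $10^{-5}$ to $10^{-4}$ in the paraxial limit. The magic conditions for the magnetic field and laser frequency are kept over the whole intensity range, and the depth is no longer tied to an atomic resonance. The same conditions apply to rubidium (see the SM). All results are analytical predictions and remain to be tested experimentally.

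\clearpage
\widetext
\setcounter{equation}{0}
\setcounter{table}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}

\section{Supplemental Material for: Magic conditions at all trap intensities for microwave transitions of optically trapped alkali-metal atoms}

\section{Calculation of the energy shifts associated with the modulated light and the microwave field}

In the block $m_F=l$, the operator $\mathbf I\cdot\mathbf S/(I+\frac12)$ equals $\sigma_z/2$ plus a constant common to all blocks. Also $S_z=(a\sigma_z+\sqrt{1-a^2}\,\sigma_x)/2$ with $a=l/(I+\frac12)$. Diagonalizing the static part of Eq.~(\ref{H}) gives
\begin{equation}\label{block}
H_l=\tfrac12\{[\nu_l+c_lx(t)]\sigma_z+s_lx(t)\sigma_x\}+\gamma_IBl,\qquad
\nu_l=\sqrt{\nu_\text{hpf}^2+2a\nu_\text{hpf}\gamma B+\gamma^2B^2},
\end{equation}
where the light replaces $\nu_\text{hpf}$ by $\nu_\text{hpf}-\eta U$. For a stretched state $s_l=0$. The frequency of $(m,m')$ is the mean of the two dressed block splittings plus $\gamma_IB(m'-m)$. The microwave also couples through $\gamma_IF_z$, but this term is an oscillating multiple of the identity in each block and produces no shift.

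We drop the block index and write the upper dressed state as $\psi_+(1,z)$. The Schr\"odinger equation $i\dot\psi=2\pi H\psi$ gives
\begin{equation}\label{riccati}
z=\hat G\left[\frac s2x(1-z^2)-cxz\right],\qquad
\hat G\,e^{2\pi ift}=\frac{e^{2\pi ift}}{\nu-f}.
\end{equation}
The phase of $\psi_+$ advances at the rate $(\nu+cx+sxz)/2$. The dressed splitting is therefore $\nu+s\langle xz\rangle$, where the brackets denote a time average. Expanding Eq.~(\ref{riccati}) in powers of $x$ yields
\begin{equation}
z_1=\frac s2\hat Gx,\qquad z_2=-c\,\hat G(xz_1),\qquad z_3=-\hat G\left(\frac s2xz_1^2+cxz_2\right).
\end{equation}
The second-order shift of the splitting is
\begin{equation}\label{E2}
E_2=s\langle xz_1\rangle=\frac{s^2}{8}\sum_nX_n^2\left(\frac1{\nu-f_n}+\frac1{\nu+f_n}\right),
\end{equation}
and its mean over the two blocks is the sum in Eq.~(\ref{shift}). No rotating-wave approximation has been made. Every tone changes sign when the phase $\varphi=2\pi\delta t$ is advanced by $\pi$, so all odd orders vanish. Since $\hat G$ is Hermitian and $x$ is real, $s\langle x\hat Gv\rangle=2\langle z_1^*v\rangle$ for any $v$. The fourth order is then
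\begin{equation}\label{E4}
E_4=s\langle xz_3\rangle=-s\langle x|z_1|^2z_1\rangle+2c^2\sum_f\frac{|(xz_1)_f|^2}{\nu-f},
\end{equation}
where $(\cdot)_f$ is the Fourier amplitude at frequency $f$.

We now specialize to $(-m,m)$ with $Z\ll\delta\ll\nu_\text{hpf}$. The detunings $\zeta=\nu_l-\nu_c$ of the two blocks are $\pm Z-\varepsilon$. The resonant parts of the tones $n=\pm1$ contribute $s^2J_1^2\varepsilon/(4\delta^2)$ to $Q$. Adding their counter-rotating parts and the other tones gives
\begin{equation}\label{Q}
Q=s^2\left(\frac{J_1^2\varepsilon}{4\delta^2}+\frac{C}{\nu_\text{hpf}}\right),\qquad
C=\frac{J_0^2}{4}+\frac{J_1^2}{8}-\sum_{n\ge2}\frac{J_n^2}{2(n^2-1)} .
\end{equation}
At $\mu=1.841$ we have $J_0=J_2=0.316$, $J_1=0.582$, and $J_3=0.105$, so $C=0.050$. The condition $Q=0$ gives $\varepsilon=-0.59\,\delta^2/\nu_\text{hpf}$. With $|W_1|=s^2/(8\delta)$, the second condition in Eq.~(\ref{magic}) gives the value of $\delta$ in Eq.~(\ref{design}), and $D=s^2b^2/(8\delta)$.

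To evaluate Eq.~(\ref{E4}), we keep the two near-resonant terms of $z_1$. The omitted terms contribute at order $D^2/\nu_\text{hpf}$. The Rabi frequencies of the lower and upper tones are $R_-=\sqrt{2D\delta}\,y$ and $R_+=\sqrt{2D\delta}\,(y-1)$, and
\begin{equation}
z_1=\frac{e^{2\pi i\nu_ct}}{2i}\left(pe^{-i\varphi}+qe^{i\varphi}\right),\qquad
p=\frac{R_-}{\zeta+\delta},\qquad q=\frac{R_+}{\zeta-\delta}.
\end{equation}
There are three contributions. The first term of Eq.~(\ref{E4}) is
\begin{equation}\label{E4a}
-\frac18\left[(R_-p+R_+q)(p^2+q^2)+pq(R_-q+R_+p)\right]
\simeq-\frac{R_-^4-R_+^4}{8\delta^3}=-\frac{D^2}{2\delta}\left[y^4-(y-1)^4\right].
\end{equation}
Next, the DLS lowers $\zeta$ by $\eta U=2Dy$ in the denominators of Eq.~(\ref{E2}), which adds
\begin{equation}\label{E4b}
2Dy\,\frac{R_-^2+R_+^2}{2\delta^2}=\frac{2D^2}{\delta}\,y\left[y^2+(y-1)^2\right].
\end{equation}
Finally, in the second term of Eq.~(\ref{E4}), the slow tone $X_0\sin\varphi$, with $X_0=byJ_0/J_1$, mixes $z_1$ to the frequencies $\nu_c$ and $\nu_c\pm2\delta$. This gives
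\begin{equation}\label{E4c}
\frac{c^2X_0^2}{8}\left[\frac{(p-q)^2}{\zeta}+\frac{p^2}{\zeta+2\delta}+\frac{q^2}{\zeta-2\delta}\right]
\simeq\chi D^2y^2\left[\frac{2(2y-1)^2}{\zeta}-\frac{3(2y-1)}{\delta}\right],\qquad
\chi=\frac{c^2J_0^2}{s^2J_1^2}.
\end{equation}
For (0,0), $\chi$ vanishes at $B=0$ and is negligible in a weak bias field. For cesium $(-1,1)$, $\chi=0.020$ and $Z=0.97$ MHz. Summing Eqs.~(\ref{E4a})--(\ref{E4c}) and averaging over the blocks, we obtain
\begin{equation}\label{total4}
\Delta\nu^{(4)}=\frac{D^2}{\delta}\left[2y^3-y^2+\frac12-3\chi y^2(2y-1)\right]
+\frac{2\chi\varepsilon D^2}{Z^2-\varepsilon^2}\,y^2(2y-1)^2 .
\end{equation}
The pole at $|\varepsilon|=Z$ is a two-photon resonance. For cesium it occurs at $\delta\simeq123$ MHz and should be avoided. The sixth order is smaller by a further factor of order $D/\delta$, or $D/|\zeta|$ for the terms containing $\chi$. The latter ratio is at most about $10^{-3}$ in the $(-1,1)$ rows of Table~\ref{tab1}. As a check, only one near-resonant tone remains at $y=0$ and at $y=1$. For $\chi=0$, the exact two-level formula then gives $D^2/(2\delta)$ and $3D^2/(2\delta)$, in agreement with Eq.~(\ref{total4}).

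Let $u=y-1$. A relative change $\beta$ of $b$ adds $2D\beta u$ to the shift, and a change $\Delta\varepsilon$ adds $(D/\delta)(1+2u+2u^2)\Delta\varepsilon$. These two adjustments remove the terms in $u$ and $u^2$ from Eq.~(\ref{total4}). The remainder is $k_3u^3+k_4u^4$, with
\begin{equation}\label{k3}
k_3=(2-6\chi)\frac{D^2}{\delta}+3k_4,\qquad k_4=\frac{8\chi\varepsilon D^2}{Z^2-\varepsilon^2}.
\end{equation}
Equation (\ref{cubic}) is the case $\chi=0$. Table~\ref{tab1} lists $\Lambda=|k_3|+|k_4|$.

The same two adjustments absorb the small terms omitted from Eq.~(\ref{H}). The axial part of the tensor light shift is the same for all transverse polarizations and only changes $\eta$. The hyperfine-induced vector shift and the dispersion across the sidebands only change the coefficients of the tones. The nonaxial tensor shift and the remaining optical hyperpolarizability first enter at order $U^2$. In an experiment, $b$ and $\nu_c$ would be tuned to null the measured slope and curvature, so $\eta$ and $\kappa$ need not be known accurately.

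\section{Dependence on the magnetic field and the control parameters}

For $l=0$, the undiagonalized block is $\frac12\{(\nu_\text{hpf}-\eta U)\sigma_z+[\gamma B+x(t)]\sigma_x\}$. Conjugation by $\sigma_z$, combined with $\varphi\to\varphi+\pi$, is equivalent to $B\to-B$. The (0,0) frequency is therefore even in $B$ to all orders in $x$. At a finite bias field it retains the usual quadratic Zeeman shift.

For $(-1,1)$, the Zeeman shift without light is $2\gamma_IB+s^2\gamma^2B^2/(2\nu_\text{hpf})$, which is stationary at 1.39 G for cesium. The leading field dependence of Eq.~(\ref{E2}) comes from $\zeta\simeq\pm Z=\pm|c|\gamma B$. Averaging over the blocks gives
\begin{equation}
\frac12\sum_\pm D\delta\left[\frac{y^2}{\delta\pm Z}-\frac{(y-1)^2}{\delta\mp Z}\right]\simeq D(2y-1)\left(1+\frac{Z^2}{\delta^2}\right).
\end{equation}
This adds to the quadratic Zeeman term and changes the magic field by
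\begin{equation}
\frac{\Delta B_0}{B_0}=-\frac{2c^2}{s^2}\,\frac{D\nu_\text{hpf}}{\delta^2}\,(2y-1).
\end{equation}
With $c^2/s^2=1/15$, the prefactor of $2y-1$ is at most $10^{-3}$ in magnitude in Table~\ref{tab1}.

With control errors, all optical tones are multiplied by $\sqrt{1-r^2}$, and the microwave amplitude becomes $b(1+\beta)e^{i\phi}$. The quadratic term of Eq.~(\ref{poly}) remains zero, and
\begin{equation}
\frac{\Delta\nu}{D}=-2y+2y(1+\beta)\sqrt{1-r^2}\,\frac{J_1(\mu+\Delta\mu)}{J_1(\mu)}\cos\phi-(1+\beta)^2 .
\end{equation}
At the maximum of $J_1$, Bessel's equation gives $J_1''/J_1=-(1-\mu^{-2})=-0.70$. Expanding to second order yields Eq.~(\ref{errors}). The far tones add a small slope $8Dy^2\delta\,C'/(J_1^2\nu_\text{hpf})$ with respect to $\mu$, where $C'=dC/d\mu=-0.12$. It is removed at $y=1$ by lowering $\mu$ by $2\delta/\nu_\text{hpf}$.

Stray birefringence rotates the Stokes vector $(r,\cos\Phi,\sin\Phi)$, whose time average vanishes for $r=0$. It changes the phase of the tones at first order and their amplitude at second order. It creates a static helicity only in combination with $r$.

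Residual amplitude modulation multiplies the optical tones by $1+A\cos(2\pi\nu_ct+\psi)$. Because $J_0=J_2$, this adds $AJ_0\cos\psi$ to both $J_1$ and $J_{-1}$. The shift at $y=1$ is $-2(J_0/J_1)DA\cos\psi$, or at most $1.1DA$ in magnitude. A constant $A$ is absorbed by $b$ and $\nu_c$, but its drift is not.

Finally, let a tone of Rabi frequency $R$ have a single-sideband noise density $\mathcal L$ at the atomic resonance. The golden rule gives a spin-flip rate $\pi^2R^2\mathcal L$. For the 200-$\mu$K trap, $R=66$ kHz, and $\mathcal L=10^{-14}$ Hz$^{-1}$ gives $4\times10^{-4}$ s$^{-1}$.

\section{Polarizabilities and scattering rates of cesium}

We use atomic units in this section. For field amplitude $\mathcal E$ and helicity $P$, the light shift is $-(\mathcal E^2/4)(\alpha+\alpha_vPS_z)$ \cite{LeKien2013}, and the DLS is $-\alpha_\text{hpf}\mathcal E^2/4$. Thus $\kappa=-\alpha_v/\alpha$ and $\eta=\alpha_\text{hpf}/\alpha$. We keep the two D lines, with frequencies $\omega_{1,2}=0.0509319,\ 0.0534563$ and reduced matrix elements $d_{1,2}=4.497,\ 6.331$, as tabulated in Ref.~\cite{Li2019}. With $\Delta_j^\pm=\omega_j\pm\omega$,
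\begin{align}
\alpha&=\alpha_D+17,\qquad
\alpha_D=\sum_j\frac{d_j^2}{6}\left(\frac1{\Delta_j^-}+\frac1{\Delta_j^+}\right),\\
\alpha_v&=\frac{d_2^2}{6}\left(\frac1{\Delta_2^-}-\frac1{\Delta_2^+}\right)-\frac{d_1^2}{3}\left(\frac1{\Delta_1^-}-\frac1{\Delta_1^+}\right),\\
\alpha_\text{hpf}&=\omega_\text{hpf}\sum_j\frac{d_j^2}{6}\left[\frac1{(\Delta_j^-)^2}+\frac1{(\Delta_j^+)^2}\right]+\eta_c\,\alpha_D .
\end{align}
The constant 17 accounts for the core and the higher lines, and $\omega_\text{hpf}=1.397\times10^{-6}$. The last term models the hyperfine correction to the dipole matrix elements. We fix $\eta_c=2.12\times10^{-5}$ from the measured static Stark coefficient $-2.271\times10^{-10}$ Hz/(V/m)$^2$ \cite{Simon1998}.

The model gives a DLS of $-2.01\times10^{-2}$ Hz/(W/cm$^2$) at 780 nm and $-4.09\times10^{-4}$ Hz/(W/cm$^2$) at 532 nm. The fuller calculation of Ref.~\cite{Carr2016} gives $-2.02\times10^{-2}$ and $-4.08\times10^{-4}$, and both agree with the measurements of Ref.~\cite{Rosenbusch2009}. Table~\ref{tabS1} lists the values used here. It shows the maximum of $\kappa/\eta$ near 970 nm and provides the slopes for Eq.~(\ref{laser}). The model affects only the numerical examples, not the existence of the magic conditions.

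\begin{table}[h]
\caption{\label{tabS1} Polarizabilities of cesium in atomic units, and the ratio $\kappa/\eta=|\alpha_v|/\alpha_\text{hpf}$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\lambda$ (nm) & 940 & 960 & 970 & 1000 & 1064 & 1079 & 1500 & 1550\\
\hline
$\alpha$ & 2827 & 2203 & 2000 & 1594 & 1166 & 1105 & 592 & 574\\
$-\alpha_v$ & 1397 & 826 & 670 & 407 & 200.5 & 177.0 & 35.28 & 32.07\\
$\alpha_\text{hpf}$ & 1.215 & 0.6985 & 0.5658 & 0.3481 & 0.1801 & 0.1608 & 0.04288 & 0.04017\\
$\kappa/\eta$ & 1151 & 1182 & 1184 & 1169 & 1114 & 1101 & 823 & 798
\end{tabular}
\end{ruledtabular}
\end{table}

For polarization $\mathbf e$, the induced dipole is $\mathcal E(\alpha\mathbf e+i\alpha_v\mathbf S\times\mathbf e)$. Scattering by the first term leaves the spin unchanged \cite{Cline1994}. For $S=1/2$, the average of $|\mathbf S\times\mathbf e|^2$ over the modulation is $1/2$, the same as for linear polarization. The modulation therefore adds no scattering. The total spin-dependent rate is
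\begin{equation}
\Gamma_\text{S}=\frac{\omega^3\alpha_v^2\mathcal E^2}{6c_\text{L}^3}=\frac{2\omega^3\alpha\kappa^2}{3c_\text{L}^3}\,U,
\end{equation}
where $c_\text{L}$ is the speed of light. This gives 0.79, 0.072, and $1.5\times10^{-3}$ s$^{-1}$ per mK at 970, 1079, and 1550 nm.

For a compensation based on a nearby optical resonance, the excited-state population equals the light shift of a level divided by its detuning. For a beam midway between the hyperfine components of the D$_1$ line, it is $\eta U/\nu_\text{hpf}$. With a decay rate of $2.9\times10^7$ s$^{-1}$, this gives the 0.9 s$^{-1}$ quoted in the main text. In Ref.~\cite{Li2019}, the listed curvature $k_I$ and magic intensity $I_0$ give $D=k_II_0^2/2=36.5$ Hz. Each clock state is then shifted by 18 Hz at a two-photon detuning of 3.5 GHz. With the 7S lifetime of 48.3 ns \cite{Toh2018}, we obtain a scattering rate of 0.11 s$^{-1}$, ten times the listed value. Our comparisons use the listed value, which is the more favorable one for that scheme.

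\section{The magic conditions for rubidium}

The derivation holds for any nuclear spin. For $^{87}$Rb we use $\omega_{1,2}=0.0573139,\ 0.0583965$ and $d_{1,2}=4.231,\ 5.977$ \cite{Li2019}, with a core contribution of 10. The static coefficient $-1.24\times10^{-10}$ Hz/(V/m)$^2$ \cite{Safronova2010} gives $\eta_c=1.4\times10^{-5}$. At 1064 nm, we find $\alpha=687$, $\kappa=0.042$, and $\eta=7.4\times10^{-5}$.

A 1-mK trap then needs $B_\text{mw}=0.18$ G and has $D=0.77$ kHz and $\Gamma_\text{S}=3\times10^{-3}$ s$^{-1}$. For (0,0), $\delta=41$ MHz and $\Lambda\simeq0.03$ Hz. For $(-1,1)$ near 3.23 G, where $s^2=3/4$ and $Z=4.5$ MHz, $\delta=31$ MHz and $\Lambda\simeq0.02$ Hz. The red-detuned $^{87}$Rb traps of Ref.~\cite{Li2019} reach 6.6 $\mu$K, or 66 $\mu$K with sidebands.

\section{Estimation of the coherence time due to atomic motion}

Near the focus, a Gaussian beam with transverse field $\mathcal E(\rho)\mathbf e$ has the longitudinal component $E_z=(i/k)\,\mathbf e\cdot\nabla_\perp\mathcal E$ \cite{Thompson2013}. Averaging over the modulation gives $\langle|E_z|^2\rangle/|\mathcal E|^2=2\rho^2/(k^2w_0^4)$. This part of the intensity contributes to the DLS, but the helicity density along $z$ contains only the transverse field. It leaves the shift $-\eta V_\rho/(kw_0)^2$, where $V_\rho=2U_0\rho^2/w_0^2$ is the radial potential energy.

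The longitudinal field also produces a transverse fictitious field of order $\kappa U\rho/(kw_0^2)$. Its two near-resonant tones cancel each other, as in Eq.~(\ref{idea}), up to terms of relative order $Z/\delta$. Its static part gives corrections of relative order $\kappa^2U_0/(\eta\nu_\text{hpf})$ and $\kappa U_0/(\gamma B)$. All three ratios are below 0.07 for the 200-$\mu$K trap, and we neglect them in this estimate.

Two further terms depend on the position. A calibration error gives $-\eta\beta(V_\rho+V_z)$, where $V_z=U_0z^2/z_R^2$ and $z_R$ is the Rayleigh range. The phase of the optical tone also advances along the beam as $\phi=k_\text{mw}z$, where $k_\text{mw}$ is the microwave wave number. By Eq.~(\ref{errors}), this gives $-\eta\beta_zV_z$ with $\beta_z=(k_\text{mw}z_R)^2/2$. The cubic term in Eq.~(\ref{k3}) is negligible in comparison.

We average over the motion as in Ref.~\cite{Kuhr2005}. Each harmonic mode has an exponentially distributed energy $E$ and a mean potential energy $E/2$. A mode whose shift is $-\eta\theta$ times its potential energy multiplies the Ramsey contrast by $[1+(\theta t/\tau)^2]^{-1/2}$, with $\tau=2\hbar/(\eta k_BT)$. For the two radial modes and the axial mode,
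\begin{equation}\label{contrast}
\mathcal C(t)=\left\{1+\left[\beta+(kw_0)^{-2}\right]^2\frac{t^2}{\tau^2}\right\}^{-1}
\left\{1+(\beta+\beta_z)^2\frac{t^2}{\tau^2}\right\}^{-1/2}.
\end{equation}
At 1550 nm and $T=2$ $\mu$K, $\eta=7.0\times10^{-5}$ and $\tau=0.109$ s. For $w_0=7$ $\mu$m, $(kw_0)^2=805$ and $\beta_z=1.8\times10^{-4}$. The contrast falls to $1/e$ at 113 s for $\beta=0$ and at 95 s for $\beta=2\times10^{-4}$. For $w_0=2.5$ $\mu$m and $\beta=0$, it does so at 15 s. These times scale as $1/T$.

In a parabolic magic trap, the dephasing rate instead scales as $D(k_BT/hU_0)^2$. The estimate of 100 s at 0.2 $\mu$K in Ref.~\cite{Li2019} thus corresponds to 1 s at 2 $\mu$K. For a parabolic trap with $D=146$ Hz and a depth of 200 $\mu$K, it corresponds to 20 s at 2 $\mu$K and 0.8 s at 10 $\mu$K. Equation (\ref{contrast}) gives 23 s at 10 $\mu$K for $w_0=7$ $\mu$m and $\beta=0$. None of these estimates includes heating, atom loss, or technical noise.

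\end{document}
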